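\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}
\let\la=\lambda
\let\si=\sigma
\allowdisplaybreaks

\begin{document}
\title[Sharp weighted bounds in the Lorentz scale]
{Sharp weighted bounds for maximal and Calder\'on--Zygmund operators in the Lorentz scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp matrix weighted bound for the Christ--Goldberg maximal operator from $L^{p,r}$ to $L^{p,q}$, for all $1<p<\infty$ and $0<r\le q\le\infty$. The bound is sharp jointly in the $A_p$ constant and in the smaller Muckenhoupt--Wheeden constant $A_p^*$. In particular, the weak type bound $[W]_{A_p}^{2/p}$ of Lerner, Li, Ombrosi and Rivera-R\'ios improves to $([W]_{A_p^*}[W]_{A_p})^{1/p}$. For $r\ge1$ we solve the same problem for Calder\'on--Zygmund operators with matrix weights, and we find their sharp $A_p$ exponents for scalar weights.
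\end{abstract}
\maketitle

\section{Introduction}
This paper deals with quantitative inequalities of the form
\begin{equation}\label{main}
\|W^{1/p}T(W^{-1/p}f)\|_{L^{p,q}}\le C\|f\|_{L^{p,r}}.
\end{equation}
Here $1<p<\infty$, and the Lorentz spaces are taken over $\R^d$ with Lebesgue measure. The matrix weight $W$ is a measurable $n\times n$ matrix function which is positive definite a.e. For $n=1$ we write $w$. When $r=q=p$, \eqref{main} is the usual weighted strong type inequality. When $r=p$ and $q=\infty$, it is the weak type inequality of Muckenhoupt and Wheeden \cite{MW77}.

Below, $T$ is an $L^2$ bounded Calder\'on--Zygmund operator whose kernel satisfies the size condition and the Dini condition in each variable, and $H$ is the Hilbert transform. We set $T_{W,p}f:=W^{1/p}T(W^{-1/p}f)$, and compute the norms of this operator on bounded compactly supported functions. The Christ--Goldberg maximal operator \cite{CG01,G03} is
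$$M_{W,p}f(x):=\sup_{Q\ni x}\frac1{|Q|}\int_Q|W^{1/p}(x)W^{-1/p}(y)f(y)|\,dy.$$
For a cube $Q$ put
$$\rho_Q(x):=\Big(\frac1{|Q|}\int_Q\|W^{1/p}(x)W^{-1/p}(y)\|^{p'}dy\Big)^{p/p'},$$
and define
$$[W]_{A_p}:=\sup_Q\frac{\|\rho_Q\chi_Q\|_{L^1}}{|Q|},\qquad
[W]_{A_p^*}:=\sup_Q\frac{\|\rho_Q\chi_Q\|_{L^{1,\infty}}}{|Q|}.$$
The first is the $A_p$ constant of Roudenko \cite{R03}. For $n=1$ the second is the constant of \cite{MW77,S24}. We have $1\le[W]_{A_p^*}\le[W]_{A_p}$; for the first inequality, shrink $Q$ to a point of approximate continuity of $W$.

At the two classical points of the scale \eqref{main}, the dependence on $[W]_{A_p}$ is now known.

\begin{theoremLetter}\label{A}
The norms below are bounded by a constant times the indicated power of the $A_p$ constant, and these powers are optimal.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
&L^p\to L^p&L^p\to L^{p,\infty}\\ \hline
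M_{W,p}&\frac1{p-1}&\min(\frac2p,\frac1{p-1})\\
T_{w,p}&\max(1,\frac1{p-1})&\max(1,\frac2p)\\
T_{W,p},\ n\ge2&1+\frac1{p(p-1)}&1+\min(\frac1p,\frac1{p(p-1)})
\end{array}$$
\end{theoremLetter}

The strong type results are in \cite{B93,IM19} for the first row and in \cite{H12,L17} for the second. In the third row the bound is from \cite{NPTV17,CIM18}, and its sharpness is from \cite{DPTV24} for $p=2$ and \cite{JQWX26,BYY26a} for all $p$.

For the weak type, Cruz-Uribe and Sweeting \cite{CUS23} obtained the exponent $1+\frac1p$ in all three rows. Lerner, Li, Ombrosi and Rivera-R\'ios \cite{LLOR24} lowered it to the sharp value $\frac2p$ for $M_{W,p}$ when $1<p<2$, and proved the lower bounds in the second row. The table was completed very recently. Cen and Lu \cite{CL26} removed a logarithm from the lower bound of \cite{LLOR24} for $M_{W,p}$ when $p\ge2$. Bu, Yang and Yuan \cite{BYY26b} proved the bound $[w]_{A_p}^{2/p}$ for $T_{w,p}$ when $1<p<2$, and the sharpness in the third row.

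Theorem \ref{A} leaves two questions open. The first is what happens at the other points of the scale. The second is whether $[W]_{A_p}$ is the right quantity when $q>p$. Indeed, Sweeting \cite{S24} showed that $M_{w,p}$ is of weak type $(p,p)$ exactly when $[w]_{A_p^*}<\infty$, with the bound $[w]_{A_p^*}^{1/(p-1)}$. The two constants can be far apart: for $w=|x|^{\varepsilon-1}$ on $\R$ we have $[w]_{A_p^*}\simeq1$ and $[w]_{A_p}\simeq1/\varepsilon$.

We address both questions at once. Throughout the paper,
$$1\le s\le t<\infty,\qquad N:=s^{\frac1{p-1}},\qquad \mu:=\max(t,N).$$

\begin{theorem}\label{tM}
Let $1<p<\infty$ and $0<r\le q\le\infty$. If $[W]_{A_p^*}\le s$ and $[W]_{A_p}\le t$, then
\begin{equation}\label{eM}
\|M_{W,p}\|_{L^{p,r}\to L^{p,q}}\lesssim s^{(\frac1p-\frac1q)_+}\,(tN)^{\frac1p}\,\mu^{\frac1q-\frac1{\max(p,r)}}.
\end{equation}
For all $1\le s\le t$ there is a scalar weight on $\R$ with $[w]_{A_p^*}\lesssim s$ and $[w]_{A_p}\lesssim t$ for which the reverse inequality holds.
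\end{theorem}

\begin{theorem}\label{tT}
Let $1<p<\infty$ and $1\le r\le q\le\infty$. If $[W]_{A_p^*}\le s$ and $[W]_{A_p}\le t$, then
\begin{equation}\label{eT}
\|T_{W,p}\|_{L^{p,r}\to L^{p,q}}\lesssim s^{(\frac1p-\frac1q)_+}\,t\,N^{\frac1{\min(p,r)}}\,\mu^{\frac1q-\frac1r}.
\end{equation}
For all $1\le s\le t$ there is a $2\times2$ weight on $\R$ with $[W]_{A_p^*}\lesssim s$ and $[W]_{A_p}\lesssim t$ for which the reverse inequality holds with $T=H$.
\end{theorem}

Taking $s=t$ in Theorem \ref{tM}, we see that the optimal power of $[W]_{A_p}$ for $M_{W,p}$ is
$$\alpha_p(r,q):=\frac1{p-1}+\Big(\frac1p-\frac1q\Big)_++\max\Big(1,\frac1{p-1}\Big)\Big(\frac1q-\frac1{\max(p,r)}\Big).$$
The same function governs singular integrals with scalar weights.

\begin{theorem}\label{tS}
Let $1<p<\infty$ and $1\le r\le q\le\infty$. Set $\gamma:=\alpha_p(r,q)$ if $p\le2$, and $\gamma:=\frac1{p-1}\alpha_{p'}(q',r')$ if $p>2$. Then
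$$\|T_{w,p}\|_{L^{p,r}\to L^{p,q}}\lesssim[w]_{A_p}^{\gamma}.$$
For every $t\ge1$ there is a weight on $\R$ with $[w]_{A_p}\lesssim t$ and $\|H_{w,p}\|_{L^{p,r}\to L^{p,q}}\gtrsim t^\gamma$.
\end{theorem}

Let us point out some consequences and limitations.
\begin{itemize}
\item For $r=p$ and $q=\infty$, Theorem \ref{tM} gives
$$\|M_{W,p}\|_{L^p\to L^{p,\infty}}\lesssim\Big([W]_{A_p^*}\min\big([W]_{A_p},[W]_{A_p^*}^{\frac1{p-1}}\big)\Big)^{\frac1p}.$$
This contains both \cite[Theorem 1.1]{LLOR24} and the bound of \cite{S24}. It is better than either when $1<p<2$ and $s\ll t\ll s^{1/(p-1)}$. The proof also extends Sweeting's characterization to matrix weights (Remark \ref{char}).

\item The restriction $r\le q$ in Theorem \ref{tM} is necessary even for $w=1$, because $Mf\ge|f|$. Two new points of the scale have the following optimal powers of the $A_p$ constant.
$$\renewcommand{\arraystretch}{1.4}
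\begin{array}{l|c|c}
&L^{p,1}\to L^{p,\infty}&L^{p,\infty}\to L^{p,\infty}\\ \hline
M_{W,p}&\min(\frac2p,\frac1{p-1})&\frac1p+\frac1{p-1}\\
T_{w,p}&\frac2p&\frac1p+\max(1,\frac1{p-1})\\
T_{W,p},\ n\ge2&\frac1p+\min(1,\frac1{p-1})&p'
\end{array}$$

\item Qualitative boundedness for $W\in A_p$ follows by real interpolation, and the case $s=t$, $r\le p\le q$ of \eqref{eM} follows from Theorem \ref{A}. The factor $s^{(1/p-1/q)_+}$ comes from a reverse H\"older inequality for weak norms (Lemma \ref{rh}). Scalar bounds on these spaces in terms of Lorentz versions of the Muckenhoupt constant are studied in \cite{WZ26}.

\item The example for Theorem \ref{tM} places spikes in dyadic shells, as do those of \cite{LLOR24,CL26}. The example for Theorem \ref{tT} follows the scheme of \cite{BYY26a,BYY26b}, which uses a Cantor set and a commutator with a nonnegative kernel; see \cite{IPT20} for the link between commutators and triangular weights. In both examples we add periodic bumps, which make a single weight extremal for all $r$ and $q$.

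\item The proofs of Theorems \ref{tM} and \ref{tT} do not use Theorem \ref{A}. The upper bound in Theorem \ref{tS} is deduced from its second row. For $T_{w,p}$ we determine only the dependence on $[w]_{A_p}$, not the joint dependence on the two constants.
\end{itemize}

Section 2 collects the tools. Theorem \ref{tM} is proved in Section 3, and Theorems \ref{tT} and \ref{tS} in Section 4.

Implicit constants may depend on $d,n,p,r,q$ and $T$, but never on the weight, $s$ or $t$. We write $\av f_Q$ for the average of $f$ over $Q$, and $\av f_{a,Q}:=\av{|f|^a}_Q^{1/a}$.

\section{Preliminaries}
\subsection{Dyadic lattices and Lorentz spaces}
We use dyadic lattices $\mathscr D$ in the sense of \cite{LN19}. There are $3^d$ of them such that every cube lies in a cube of comparable size from one of them. A family $\mathcal S\subset\mathscr D$ is sparse if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge c_d|Q|$.

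The $L^{a,b}$ quasi-norm of $h$ is the norm of $\tau^{1/a}h^*(\tau)$ in $L^b(d\tau/\tau)$. We write $\|h\|_{a,b;Q}$ when the underlying measure is $dx/|Q|$ on $Q$. Set
$$D_h(k):=2^{kp}|\{|h|>2^k\}|\quad(k\in\Z),\qquad\text{so that}\qquad\|h\|_{L^{p,q}}^p\simeq\|D_h\|_{\ell^{q/p}}.$$

\begin{lemma}\label{disc}
Let $s,L\ge1$, $\gamma>0$ and $0<\xi\le\zeta\le\infty$. Suppose that $G(k,l)\ge0$ and, for all $k,l\in\Z$,
$$2^{\gamma|k-l|/L}G(k,l)\le s,\qquad\sum_i2^{\gamma|i-l|/L}G(i,l)\le L.$$
Then every sequence $a\ge0$ satisfies
$$\|Ga\|_{\ell^\zeta}\lesssim s^{(1-\frac1\zeta)_+}L^{\frac1\zeta+(1-\frac1\xi)_+}\|a\|_{\ell^\xi}.$$
The constant depends only on $\gamma$ and on a lower bound for $\xi$.
\end{lemma}

\begin{proof}
Split $\Z$ into consecutive blocks $I_\nu$ of $\lceil L\rceil$ integers. Put $A_\nu:=\sum_{l\in I_\nu}a_l$ and $B_\nu:=\sum_{\nu'}2^{-\gamma|\nu-\nu'|}A_{\nu'}$. The hypotheses give $\max_{I_\nu}Ga\lesssim sB_\nu$ and $\sum_{I_\nu}Ga\lesssim LB_\nu$. By H\"older's inequality,
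$$\|Ga\|_{\ell^\zeta(I_\nu)}\lesssim s^{(1-1/\zeta)_+}L^{1/\zeta}B_\nu.$$
Finally, $\|B\|_{\ell^\zeta}\le\|B\|_{\ell^\xi}\lesssim\|A\|_{\ell^\xi}\lesssim L^{(1-1/\xi)_+}\|a\|_{\ell^\xi}$.
\end{proof}

The summation step in the next proof goes back to \cite{CHK82}.

\begin{lemma}\label{lmax}
Let $1\le b\le a<p$ and $M_{a,b}f(x):=\sup_{x\in Q\in\mathscr D}\|f\|_{a,b;Q}$. Then
\begin{equation}\label{lev}
D_{M_{a,b}f}(j)^{b/a}\lesssim\sum_l2^{-(p-a)\frac ba|l-j|}D_f(l)^{b/a}.
\end{equation}
If $p-a\simeq1/L$ with $L\ge1$, and $1\le r\le z\le\infty$, then
\begin{equation}\label{lmaxb}
\|M_{a,b}f\|_{L^{p,z}}\lesssim L^{\frac1z+(\frac1b-\frac1r)_+}\|f\|_{L^{p,r}}.
\end{equation}
The constants are uniform in $a$ and $b$.
\end{lemma}

\begin{proof}
Let $F_l:=\{|f|>2^l\}$. Then $\|f\|_{a,b;Q}^b\simeq\sum_l2^{lb}(|Q\cap F_l|/|Q|)^{b/a}$. If $\|f\|_{a,b;Q}>2^j$ and $C$ is large, the terms with $l<j-C$ contribute less than half of this sum. Hence
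$$2^{ja}|Q|\lesssim\Big(\sum_{l\ge j-C}2^{lb}|Q\cap F_l|^{b/a}\Big)^{a/b}.$$
Sum this over a disjoint family of such cubes and apply Minkowski's inequality in $\ell^{a/b}$. We get
$$2^{jb}|\{M_{a,b}f>2^j\}|^{b/a}\lesssim\sum_{l\ge j-C}2^{lb}|F_l|^{b/a},$$
which implies \eqref{lev}. For \eqref{lmaxb}, apply Lemma \ref{disc} to \eqref{lev} with $s=1$, $\xi=\frac{ar}{bp}$ and $\zeta=\frac{az}{bp}$. The resulting exponent of $L$ is $\frac1z+(\frac a{bp}-\frac1r)_+$, which is at most the one claimed.
\end{proof}

Both of our examples use the following bumps. For an integer $m\ge1$ and $\tau>0$, let
$$\beta_m(\tau):=m\quad\text{if }\lfloor\log_2\tau\rfloor\in m\Z,\qquad\beta_m(\tau):=1\quad\text{otherwise}.$$
The sum of $\beta_m(2^j)$ over any $m$ consecutive $j$ is less than $2m$. Hence
\begin{equation}\label{bsum}
\sum_{j\le k}2^{j/L}\beta_m(2^j)\lesssim L2^{k/L}\qquad(L\ge m).
\end{equation}

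\begin{lemma}\label{test}
Fix $\kappa>0$, and let $s\ge1$ be an integer.
\begin{enumerate}
\item[(i)] If the sets $Z_j$, $j\in\mathcal J\subset\Z$, are disjoint and $|Z_j|\lesssim2^{\kappa j}$, then $f:=\sum_{j\in\mathcal J}2^{-\kappa j/p}\chi_{Z_j}$ satisfies $\|f\|_{L^{p,r}}\lesssim(\#\mathcal J)^{1/r}$.
\item[(ii)] Suppose that for each of $L\ge s$ consecutive integers $j$ we have $|h|^p\ge A\beta_s(2^j)2^{-\kappa j}$ on a set of measure $B2^{\kappa j}$. Then
$$\|h\|_{L^{p,q}}\gtrsim(AB)^{\frac1p}s^{(\frac1p-\frac1q)_+}L^{\frac1q}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $D_f(k)\lesssim\sum2^{\kappa j+kp}$, the sum being over $j\in\mathcal J$ with $\kappa j+kp<0$. This gives $\|D_f\|_{\ell^\infty}\lesssim1$ and $\sum_kD_f(k)^\xi\lesssim\#\mathcal J$ for $0<\xi\le1$, and the claim follows.

In (ii), $\tau h^*(\tau)^p\gtrsim AB\beta_s(2^j)$ for $B2^{\kappa(j-1)}<\tau<B2^{\kappa j}$. Using all $j$ we obtain the lower bound $(AB)^{1/p}L^{1/q}$. Using only the multiples of $s$ we obtain $(ABs)^{1/p}(L/s)^{1/q}$.
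\end{proof}

\subsection{Matrix weights}
We begin with a scalar lemma. Part (i) is a form of the sharp reverse H\"older inequality of \cite{HP13}. Part (ii) shows that weak norms improve at the same rate.

\begin{lemma}\label{rh}
Let $u$ be a locally integrable weight. Suppose that $u(R)\le t\,u(E)$ for every cube $R$ and every $E\subset R$ with $|E|\ge|R|/2$. Let $b:=2^{d+1}$ and $\delta:=1/(2t\log b)$.
\begin{enumerate}
\item[(i)] For every cube $Q$, $\av u_{1+\delta,Q}\lesssim\av u_Q$.
\item[(ii)] If also $\|u\chi_R\|_{L^{1,\infty}}\le s\,u(E)$ for all such $R$ and $E$, then for every $Q$ and $\tau>0$,
$$\tau|\{x\in Q:u(x)>\tau\}|\lesssim\Big(\|u\chi_Q\|_{L^{1,\infty}}+\frac st\,u(Q)\Big)\Big(\frac{\av u_Q}\tau\Big)^\delta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $\av u_Q=1$. For $i\ge0$ let $\Omega_i$ be the union of the maximal dyadic subcubes $R$ of $Q$ with $\av u_R>b^i$. For such a cube $\av u_R\le2^db^i$, so $|R\setminus\Omega_{i+1}|\ge|R|/2$. Therefore $u(\Omega_i)\le t\,u(\Omega_i\setminus\Omega_{i+1})$, and
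$$u(\Omega_i)\le e^{-i/t}u(Q).$$
Also $u\le b^i$ a.e. in $Q\setminus\Omega_i$, and $b^{i\delta}=e^{-i/(2t)}e^{i/t}=e^{i/(2t)}$. With $m:=\lceil t\rceil$ we get
$$\int_Qu^{1+\delta}\le u(Q)+\sum_{\nu\ge0}e^{(\nu+1)m/(2t)}u(\Omega_{\nu m})\lesssim u(Q),$$
which is (i).

If $\tau<b^m$, then $\tau^{-\delta}\gtrsim1$ and (ii) is trivial. Otherwise $b^J\le\tau<b^{J+1}$ with an integer $J\ge t$. For every $i\le J$ the set $\{x\in Q:u>\tau\}$ lies in $\Omega_i$, up to a null set. Apply the hypothesis to each maximal cube $R$ of $\Omega_i$, with $E=R\setminus\Omega_{i+1}$. This gives
$$\tau|\{x\in Q:u>\tau\}|\le s\,u(\Omega_i\setminus\Omega_{i+1}).$$
The sets on the right are disjoint. Averaging over $J/2\le i\le J$, we bound the left-hand side by
$$\frac{2s}J\,u(\Omega_{\lceil J/2\rceil})\le\frac{2s}t\,e^{-J/(2t)}u(Q)\lesssim\frac st\,\tau^{-\delta}u(Q).\qedhere$$
\end{proof}

Assume that $[W]_{A_p^*}<\infty$. Then $\rho_Q$ is finite a.e. in $Q$, so $\|W^{-1/p}\|\in L^{p'}_{\rm loc}$. By \cite[Prop.~1.2]{G03}, for every cube $Q$ there is a positive definite matrix $V_Q$ with
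$$|V_Qe|\simeq\av{W^{-1/p}e}_{p',Q}\qquad(e\in\mathbb C^n).$$
Put $\la_Q(x):=\|W^{1/p}(x)V_Q\|$. Recall that $\|A\|\simeq\sum_i|Ae_i|$ for the standard basis $\{e_i\}$, and that $\|AB\|=\|BA\|$ for self-adjoint $A,B$. It follows that
\begin{equation}\label{red}
\la_Q^p\simeq\rho_Q,\qquad\av{\|V_Q^{-1}W^{-1/p}\|}_{p',Q}\lesssim1.
\end{equation}

\begin{prop}\label{self}
There is a small $c=c(d,n,p)>0$ for which the following holds with $p_0:=p-c/N>1$ and $p_1:=p+c/t$.
\begin{enumerate}
\item[(i)] If $[W]_{A_p^*}\le s$, then $\av{|V_Q^{-1}W^{-1/p}f|}_Q\lesssim\av f_{p_0,Q}$.
\item[(ii)] If also $[W]_{A_p}\le t$, then $\av{\la_Q^{p_1}}_Q\lesssim t$, and for all $\tau>0$,
$$|\{x\in Q:\la_Q(x)>\tau\}|\lesssim s\tau^{-p_1}|Q|.$$
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix $e\ne0$ and let $\si:=|W^{-1/p}e|^{p'}$. For any cube $R$ we have $\la_R^p\lesssim s$ on a subset of $R$ of measure at least $\frac34|R|$. At the points of this subset,
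$$\av\si_R\simeq|V_Re|^{p'}\le\la_R(x)^{p'}\si(x)\lesssim N\si(x).$$
Hence $\si(R)\lesssim N\si(E)$ whenever $E\subset R$ and $|E|\ge|R|/2$ (compare \cite[Lemma 2.3]{S24}). Apply Lemma \ref{rh}(i) with $e=V_Q^{-1}e_i$ and sum over $i$. We find that the second inequality in \eqref{red} holds with the exponent $p'(1+\delta)$, where $\delta\simeq1/N$. H\"older's inequality now gives (i).

(ii) Let $u:=|W^{1/p}e|^p$, and let $R$ and $E$ be as above. Integrate the inequality $|V_R^{-1}e|\le\|V_R^{-1}W^{-1/p}\|\,u^{1/p}$ over $E$. By H\"older's inequality and \eqref{red},
$$|R|\,|V_R^{-1}e|^p\lesssim u(E).$$
Since $u\le\la_R^p|V_R^{-1}e|^p$, we obtain $u(R)\lesssim t\,u(E)$ and $\|u\chi_R\|_{L^{1,\infty}}\lesssim s\,u(E)$. So both parts of Lemma \ref{rh} apply to $u$, with $\delta\simeq1/t$.

Take $e=V_Qe_i$. Then $u\le\la_Q^p$, so $\av u_Q\lesssim t$ and $\|u\chi_Q\|_{L^{1,\infty}}\lesssim s|Q|$. As $t^\delta\lesssim1$, the lemma yields
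$$\av{u^{1+\delta}}_Q\lesssim t,\qquad|\{x\in Q:u>\tau\}|\lesssim s\tau^{-1-\delta}|Q|.$$
Summing over $i$ proves (ii) with $p(1+\delta)$ in place of $p_1$. Since $s,t\ge1$, both estimates persist for smaller exponents.
\end{proof}

\section{The Christ--Goldberg maximal operator}
\begin{proof}[Proof of Theorem \ref{tM}]
We first prove \eqref{eM}. By the property of the $3^d$ lattices and monotone convergence, we may restrict the supremum in $M_{W,p}$ to the dyadic subcubes of a fixed cube $Q_0\in\mathscr D$.

We use the stopping cubes of \cite[Lemma 3.1]{LLOR24}. Put $Q_0$ into $\mathcal S$. Whenever $Q\in\mathcal S$, add to $\mathcal S$ the maximal dyadic $R\subset Q$ with
$$\av{|V_Q^{-1}W^{-1/p}f|}_R>2\av{|V_Q^{-1}W^{-1/p}f|}_Q.$$
These cubes cover at most half of $Q$, so $\mathcal S$ is sparse. If $R$ is any dyadic subcube of $Q_0$ and $Q$ is the smallest cube of $\mathcal S$ containing it, then
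$$\av{|W^{1/p}(x)W^{-1/p}f|}_R\le2\la_Q(x)\av{|V_Q^{-1}W^{-1/p}f|}_Q.$$
By Proposition \ref{self}(i), it is therefore enough to estimate
$$h:=\sup_{Q\in\mathcal S}\la_Q\av f_{p_0,Q}\chi_Q.$$

Let $\mathcal S_j:=\{Q\in\mathcal S:2^j<\av f_{p_0,Q}\le2^{j+1}\}$. By sparseness and \eqref{lev} with $a=b=p_0$,
$$d_j:=2^{jp}\sum_{Q\in\mathcal S_j}|Q|\lesssim D_{M_{p_0,p_0}f}(j)\lesssim\sum_l2^{-c|l-j|/N}D_f(l).$$
For $i\in\Z$ define
$$\theta_j(i):=2^{ip}\sum_{Q\in\mathcal S_j}|\{x\in Q:\la_Q(x)>2^{i-1}\}|\Big/\sum_{Q\in\mathcal S_j}|Q|,$$
with $\theta_j:=0$ if $\mathcal S_j$ is empty. Use Proposition \ref{self}(ii) for $i>0$, and the trivial bound $\theta_j(i)\le2^{ip}$ for $i\le0$. We get
\begin{equation}\label{theta}
2^{c|i|/t}\theta_j(i)\lesssim s,\qquad\sum_i2^{c|i|/t}\theta_j(i)\lesssim t.
\end{equation}
If $h(x)>2^k$, then $x\in Q$ and $\la_Q(x)>2^{k-j-1}$ for some $j$ and some $Q\in\mathcal S_j$. Hence
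\begin{equation}\label{G}
D_h(k)\le\sum_jd_j\theta_j(k-j)\lesssim\sum_lG(k,l)D_f(l),
\end{equation}
where $G(k,l):=\sum_j2^{-c|l-j|/N}\theta_j(k-j)$.

Since $|k-l|/\mu\le|k-j|/t+|l-j|/N$, it follows from \eqref{theta} that
\begin{gather*}
2^{\frac{c|k-l|}{2\mu}}G(k,l)\lesssim s\sum_j2^{-\frac{c|l-j|}{2N}}2^{-\frac{c|k-j|}{2t}}\lesssim s\min(t,N)=s\,\frac{tN}\mu,\\
\sum_k2^{\frac{c|k-l|}{2\mu}}G(k,l)\lesssim tN.
\end{gather*}
Thus Lemma \ref{disc} applies to a constant multiple of $\frac\mu{tN}G$, with $L=\mu$, $\xi=r/p$ and $\zeta=q/p$. It gives
$$\|h\|_{L^{p,q}}^p\lesssim\frac{tN}\mu\,s^{(1-\frac pq)_+}\mu^{\frac pq+(1-\frac pr)_+}\|f\|_{L^{p,r}}^p,$$
and this is \eqref{eM}.

\smallskip
\emph{The extremal weight.} We may change the parameters by bounded factors. So we assume, here and in the example of Section 4, that $s,t,N$ are integers not less than $8$, with $s\le t$ and $N^{p-1}\simeq s$. If $p\le2$, we also arrange that $N\ge s$.

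For $k\in\Z$ let $J_k:=[2^k,2^{k+1})$, and let $c_k$ be its center. For $x\in J_k$ define
$$\Delta(x):=\max(|x-c_k|,2^{k-t}),\qquad u(x):=1+\frac{2^k\beta_s(\Delta(x))}{s\Delta(x)},$$
$$\si_0(x):=x^{-1+1/N}\beta_N(x),\qquad w:=\si_0^{1-p}u.$$
Extend these functions evenly to $\R$. Note that $\si:=w^{1-p'}\le\si_0$.

On $J_k$ we have $u\le1+2^k/\Delta$. Moreover, $\Delta$ takes values in at most $t$ dyadic ranges. Splitting the integral according to them, we obtain
\begin{equation}\label{shell}
\|u\chi_{J_k}\|_{L^{1,\infty}}\lesssim2^k,\qquad
\int_{J_k}u\lesssim2^k\Big(1+\frac1s\sum_{j=k-t}^{k}\beta_s(2^j)\Big)\lesssim\frac ts\,2^k.
\end{equation}

We claim that $[w]_{A_p^*}\lesssim s$ and $[w]_{A_p}\lesssim t$. Let $I$ be an interval, and let $2^k\le\sup_I|x|<2^{k+1}$.

{\bf Case 1}: $|I|\ge2^{k-3}$. By \eqref{bsum}, $\av\si_I\lesssim N2^{-k(1-1/N)}$. On $J_j$ we have $\si_0^{1-p}\lesssim2^{j(p-1)(1-1/N)}$. Sum \eqref{shell} over $j\le k$, noting that the $L^{1,\infty}$ quasi-norm is subadditive on functions with disjoint supports. This gives
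$$\frac{\|w\chi_I\|_{L^{1,\infty}}}{|I|}\av\si_I^{p-1}\lesssim N^{p-1}\simeq s,\qquad\av w_I\av\si_I^{p-1}\lesssim\frac tsN^{p-1}\simeq t.$$

In the other cases $|I|<2^{k-3}$, and by symmetry $I\subset(0,\infty)$.

{\bf Case 2}: $I\not\subset J_k$. Then $I$ lies within $2^{k-3}$ of the point $2^k$, so $u\simeq1$ on $I$. Hence $\sup_Iw\lesssim N^{p-1}\inf_Iw$, which suffices.

{\bf Case 3}: $I\subset J_k$. Here $\si_0$ is comparable to a constant, so it is enough to show that
$$\|u\chi_I\|_{L^{1,\infty}}\lesssim s|I|\inf_Iu,\qquad\int_Iu\lesssim t|I|\inf_Iu.$$
Let $\ell:=\sup_I\Delta$. Then $\inf_Iu\ge1+2^k/(s\ell)$. If $\ell\ge2|I|$, then $\Delta\ge\ell/2$ on $I$, and $\sup_Iu\lesssim s\inf_Iu$. If $\ell<2|I|$, then $2^k\lesssim s|I|\inf_Iu$, and we apply \eqref{shell}. The claim is proved.

\smallskip
\emph{The test functions.} Let $Y_j:=[2^j,\frac542^j]$, and note that $u\simeq1$ on $Y_j$. For a finite set $\mathcal J\subset\Z$ take $f:=\sum_{j\in\mathcal J}2^{-j/p}\chi_{Y_j}$, and put
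$$P_k:=2^{-\frac k{p'N}}\int_0^{2^k}fw^{-1/p}\simeq\sum_{j\in\mathcal J,\ j<k}2^{\frac{j-k}{p'N}}\beta_N(2^j)^{1/p'}.$$
If $N\nmid k$ and $x\in J_k$, then $w(x)\simeq2^{k(p-1)(1-1/N)}u(x)$. Averaging over $(0,2^{k+1})$, we get
\begin{equation}\label{low}
M_{w,p}f(x)^p\gtrsim2^{-k}u(x)P_k^p\ge\frac{P_k^p}s\,\frac{\beta_s(\Delta(x))}{\Delta(x)}.
\end{equation}

We now choose $\mathcal J$ and an interval of integers $\mathcal K$.
\begin{itemize}
\item If $r\le p$, let $\mathcal J:=\{0\}$ and $\mathcal K:=[0,N)\cap\Z$. For $0<k<N$ we have $P_k^p/s\simeq N^{p-1}/s\simeq1=:A$.
\item If $r>p$, let $\mathcal J:=[0,2\mu-N)\cap\Z$ and $\mathcal K:=[\mu,2\mu)\cap\Z$. For $k\in\mathcal K$ at least $N$ elements of $\mathcal J$ lie in $[k-2N,k)$. Hence $P_k^p/s\gtrsim N^p/s\simeq N=:A$.
\end{itemize}
If $j+2\le k\le j+t$, the set $\{x\in J_k:2^j\le\Delta(x)<2^{j+1}\}$ has measure at least $2^{j+1}$. For at least $\max(\#\mathcal K,t)=\mu$ consecutive values of $j$, the window $[j+2,j+t]$ contains at least $\lfloor\frac12\min(\#\mathcal K,t-1)\rfloor$ elements of $\mathcal K$. At least a third of these elements are not multiples of $N$.

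By \eqref{low}, Lemma \ref{test}(ii) therefore applies with $\kappa=1$, $L=\mu$ and $B\simeq\min(\#\mathcal K,t)$.
\begin{itemize}
\item For $r\le p$ we have $AB\simeq tN/\mu$ and $\|f\|_{L^{p,r}}\simeq1$.
\item For $r>p$ we have $AB\simeq tN$, and $\|f\|_{L^{p,r}}\lesssim\mu^{1/r}$ by Lemma \ref{test}(i).
\end{itemize}
In both cases we obtain the reverse of \eqref{eM}.
\end{proof}

\begin{remark}\label{hil}
Let $p\le2$ and $s=t$, so that $\mu=N$. Then both test functions are supported in $(0,2^k)$ for every $k$ used above. Hence $H(fw^{-1/p})(x)\ge x^{-1}\int fw^{-1/p}$ on $J_k$, and \eqref{low} also holds for $H_{w,p}$. Consequently $\|H_{w,p}\|_{L^{p,r}\to L^{p,q}}\gtrsim t^{\alpha_p(r,q)}$.
\end{remark}

\begin{remark}\label{char}
For every matrix weight $W$,
$$[W]_{A_p^*}^{1/p}\lesssim\|M_{W,p}\|_{L^p\to L^{p,\infty}}\lesssim[W]_{A_p^*}^{1/(p-1)}.$$
Indeed, if we only know that $[W]_{A_p^*}\le s$, we still have \eqref{G} and $\theta_j\lesssim s$. So $G\lesssim sN$, which gives the second inequality. Its exponent is optimal, by Theorem \ref{tM} with $t=\max(s,N)$.

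For the first inequality, let $M_{W,p}$ be of weak type $(p,p)$. If $\|W^{-1/p}\|\notin L^{p'}(Q)$, there is $f\in L^p(Q)$ with $\int_Q|W^{-1/p}f|=\infty$. Then $M_{W,p}f=\infty$ on $Q$, which is impossible. So $V_Q$ is defined, and
$$|(e,V_Qe_i)|\le|V_Qe|\lesssim\av{W^{-1/p}e}_{p',Q}\qquad(e\in\mathbb C^n).$$
By the Hahn--Banach theorem there is $f_i$ supported in $Q$ with $\av{f_i}_{p,Q}\lesssim1$ and $\av{W^{-1/p}f_i}_Q=V_Qe_i$. Thus $\la_Q\lesssim\sum_iM_{W,p}f_i$ on $Q$, and \eqref{red} finishes the proof.
\end{remark}

\section{Calder\'on--Zygmund operators}
We use convex body domination \cite{NPTV17} in the following form. For every compactly supported integrable $g:\R^d\to\mathbb C^n$ there are sparse families $\mathcal S_j\subset\mathscr D_j$, $1\le j\le3^d$, such that for a.e. $x$ and all matrices $A$,
\begin{equation}\label{cb}
|A\,Tg(x)|\lesssim\sum_j\sum_{Q\in\mathcal S_j}\av{|Ag|}_Q\chi_Q(x).
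\end{equation}

\begin{proof}[Proof of Theorem \ref{tT}]
By \eqref{cb}, Proposition \ref{self}(i) and duality, it suffices to estimate
$$\Lambda:=\sum_{Q\in\mathcal S}\av f_{p_0,Q}\av{\la_Qg}_Q|Q|,$$
where $\mathcal S$ is sparse, $g\ge0$, and $\|f\|_{L^{p,r}}=\|g\|_{L^{p',q'}}=1$.

Let $y:=\max(q,p_1)$. By Proposition \ref{self}(ii),
$$\|\la_Q\|_{p_1,y;Q}\le\|\la_Q\|_{p_1,\infty;Q}^{1-p_1/y}\av{\la_Q}_{p_1,Q}^{p_1/y}\lesssim s^{(\frac1p-\frac1q)_+}t^{\frac1y}.$$
Use H\"older's inequality for Lorentz spaces on each $Q$, then sparseness, and then H\"older's inequality on $\R^d$. For any $z\in[r,q]$ we get
$$\Lambda\lesssim s^{(\frac1p-\frac1q)_+}t^{\frac1y}\,\|M_{p_0,p_0}f\|_{L^{p,z}}\|M_{p_1',y'}g\|_{L^{p',z'}}.$$
We have $p-p_0\simeq1/N$, $p'-p_1'\simeq1/t$, $y'\le p_1'$ and $q'\le z'$. So \eqref{lmaxb}, applied with $p$ and with $p'$, bounds the last two factors by
$$N^{\frac1z+(\frac1p-\frac1r)_+}\qquad\text{and}\qquad t^{1-\frac1z+\frac1q-\frac1y}.$$
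Here we used that $N^{1/p_0}\simeq N^{1/p}$. Therefore
$$\Lambda\lesssim s^{(\frac1p-\frac1q)_+}\,t\,N^{\frac1{\min(p,r)}}\,t^{\frac1q-\frac1z}N^{\frac1z-\frac1r}.$$
Choosing $z=q$ if $N\ge t$, and $z=r$ otherwise, we arrive at \eqref{eT}.

\smallskip
\emph{The extremal weight.} Take integer parameters as in Section 3. Let $\mathcal C\subset[0,1]$ be the Cantor set obtained by repeatedly keeping the two outer eighths of each interval. The intervals arising in this process will be called basic. Put
$$\kappa:=\tfrac23,\qquad\Delta(x):=\operatorname{dist}(x,\mathcal C),\qquad Z_j:=\{x\in[0,1]:2^j\le\Delta(x)<2^{j+1}\}.$$
Counting basic intervals and gaps of a given length, we get
\begin{align}
|\{x\in I:\Delta(x)<\tau\}|&\lesssim|I|^{1/3}\tau^\kappa&&\text{for all intervals $I$ and all $\tau>0$},\label{c1}\\
|P\cap Z_j|&\gtrsim|P|^{1/3}2^{\kappa j}&&\text{for basic $P$ with $|P|\ge2^{j+3}$}.\label{c2}
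\end{align}
Let $\eta:=\kappa-\frac1{pt}-\frac1{p'N}$, so that $\frac12\le\eta\le\frac23$. Define
$$u:=\Delta^{-\kappa+1/t}\beta_s(\Delta),\qquad\si:=\Delta^{-\kappa+1/N}\beta_N(\Delta),\qquad b(x):=N^{-1/p'}\int_0^x\Delta^{\eta-1},$$
and
$$\Phi:=\begin{pmatrix}u^{1/p}&u^{1/p}b\\0&\si^{-1/p'}\end{pmatrix},\qquad W:=(\Phi^*\Phi)^{p/2}.$$
Then $\Phi=UW^{1/p}$ with $U(x)$ orthogonal. Hence $\|W^{1/p}(x)W^{-1/p}(y)\|$ is the norm of
$$\Phi(x)\Phi(y)^{-1}=\begin{pmatrix}(u(x)/u(y))^{1/p}&u(x)^{1/p}(b(x)-b(y))\si(y)^{1/p'}\\0&(\si(y)/\si(x))^{1/p'}\end{pmatrix}.$$

Given an interval $I$, let $\ell:=\max(|I|,\sup_I\Delta)$. On $I$ we have $u\ge\ell^{-\kappa+1/t}$ and $\si\ge\ell^{-\kappa+1/N}$. We also have
\begin{equation}\label{four}
\begin{aligned}
\av u_I&\lesssim t\ell^{-\kappa+1/t},&\qquad\|u\chi_I\|_{L^{1,\infty}}&\lesssim s|I|\ell^{-\kappa+1/t},\\
\av\si_I&\lesssim N\ell^{-\kappa+1/N},&\operatorname*{osc}_Ib&\lesssim N^{-1/p'}\ell^\eta.
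\end{aligned}
\end{equation}
If $\ell>2|I|$, these hold because $\Delta\simeq\ell$ on $I$. Otherwise $\ell\simeq|I|$. In this case the three integrals are estimated by splitting $I$ into the sets where $\Delta\simeq2^j$, and using \eqref{c1}, \eqref{bsum} and $\kappa+\eta-1\ge\frac16$. The weak norm is estimated by \eqref{c1}, since $u\le s\ell^{1/t}\Delta^{-\kappa}$ on $I$.

By the choice of $\eta$, we have $(\operatorname*{osc}_Ib)^p\av\si_I^{p-1}\lesssim\ell^{\kappa-1/t}$. Estimating the three entries separately gives
$$\rho_I(x)\lesssim u(x)\ell^{\kappa-1/t}+N^{p-1}\qquad(x\in I).$$
Together with \eqref{four}, this shows that $[W]_{A_p^*}\lesssim s$ and $[W]_{A_p}\lesssim t$.

\smallskip
\emph{The test functions.} If $r>p$, let $\mathcal J:=[-4\mu,0)\cap\Z$ and $A:=N^{1/p}$. If $r\le p$, let $\mathcal J:=[-4\mu,0)\cap N\Z$ and $A:=1$. Define
$$f:=\sum_{j\in\mathcal J}2^{-\kappa j/p}\chi_{Z_j},\qquad g:=\si^{1/p'}f,\qquad F:=U^{-1}\binom0f.$$
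Then $|F|=f$ and $W^{-1/p}F=\binom{-bg}g$. The first coordinate of $\Phi H(W^{-1/p}F)$ is $u^{1/p}(bHg-H(bg))$, so
\begin{equation}\label{comm}
|H_{W,p}F(x)|\ge u(x)^{1/p}\int\frac{b(x)-b(y)}{x-y}\,g(y)\,dy.
\end{equation}
Between $x$ and $y$ we have $\Delta\le\Delta(x)+|x-y|$. Hence
\begin{equation}\label{ker}
\frac{b(x)-b(y)}{x-y}\ge\frac{(\Delta(x)+|x-y|)^{\eta-1}}{N^{1/p'}}
\gtrsim N^{-1/p'}\sum_{i:\,2^i>\Delta(x)}2^{i(\eta-1)}\chi_{\{|x-y|\le2^{i+1}\}}.
\end{equation}

Let $x\in Z_k$ with $-2\mu\le k\le-\mu$, and let $k<i\le k+t$. Then $\Delta(x)<2^i\le1$, so $[x-2^{i+1},x+2^{i+1}]$ contains a basic interval of length greater than $2^{i-3}$. The $N$ integers $j$ with $i-6-N<j\le i-6$ lie in $[-4\mu,0)$, and one of them is a multiple of $N$. Summing over those which belong to $\mathcal J$ and using \eqref{c2}, we get
$$\int_{|x-y|\le2^{i+1}}g\gtrsim2^{i/3}\sum_j2^{\frac j{p'N}}\beta_N(2^j)^{1/p'}\gtrsim AN^{1/p'}2^{i(\frac13+\frac1{p'N})}.$$
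Now $\eta-1+\frac13+\frac1{p'N}=-\frac1{pt}$. Thus \eqref{comm} and \eqref{ker} give, for a.e. $x\in Z_k$,
$$|H_{W,p}F(x)|\gtrsim u(x)^{1/p}A\sum_{i=k+1}^{k+t}2^{-\frac i{pt}}\simeq At\,\big(\beta_s(2^k)2^{-\kappa k}\big)^{1/p}.$$
By \eqref{c2}, $|Z_k|\gtrsim2^{\kappa k}$. So Lemma \ref{test}(ii) yields
$$\|H_{W,p}F\|_{L^{p,q}}\gtrsim At\,s^{(\frac1p-\frac1q)_+}\mu^{\frac1q}.$$
By Lemma \ref{test}(i), $\|F\|_{L^{p,r}}\lesssim\mu^{1/r}$ if $r>p$, and $\|F\|_{L^{p,r}}\lesssim(\mu/N)^{1/r}$ if $r\le p$. In both cases we obtain the reverse of \eqref{eT}.
\end{proof}

For scalar weights we need to separate distant parts of the rearrangements of $f$ and $T_{w,p}f$. We do this by multiplying the weight by small powers of a maximal function, a familiar device in extrapolation.

\begin{proof}[Proof of Theorem \ref{tS}]
Let $\si:=w^{1-p'}$. The adjoint of $T_{w,p}$ is $T^*_{\si,p'}$, we have $[\si]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$, and $H^*=-H$. By duality, both assertions reduce to the case $p\le2$. There the lower bound is Remark \ref{hil}.

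Let $p\le2$, $s=t=[w]_{A_p}$ and $y:=\max(p,q)$. Note that $N\ge t$. Combine the second row of Theorem \ref{A} with the inequality $\|h\|_{L^{p,y}}\le\|h\|_{L^p}^{p/y}\|h\|_{L^{p,\infty}}^{1-p/y}$. We get
\begin{equation}\label{base}
\|T_{v,p}\|_{L^p\to L^{p,y}}\lesssim K:=t^{\alpha_p(p,y)}\qquad\text{whenever }[v]_{A_p}\lesssim t.
\end{equation}
Observe that
\begin{equation}\label{goal}
t^{\alpha_p(r,q)}=KN^{(\frac1p-\frac1r)_++(\frac1q-\frac1p)_+}.
\end{equation}

Let $0<|E|<\infty$ and $\omega:=(M\chi_E)^{\pm\varepsilon}$, where $M$ is the Hardy--Littlewood maximal operator and $\varepsilon:=c/N$ with a small $c$. As in the proof of Proposition \ref{self}, both $w$ and $\si$ satisfy the reverse H\"older inequality with an exponent $1+\delta$, where $\delta\simeq1/N$. Hence, by H\"older's inequality,
$$[w\omega^p]_{A_p}\lesssim t\,\big[\omega^{p(1+\delta)'}\big]_{A_p}^{1/(1+\delta)'}\lesssim t.$$
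In the last step we used that $\varepsilon p(1+\delta)'\le\frac{p-1}2$ for small $c$, and that $[(M\chi_E)^{1/2}]_{A_1}\lesssim1$ by \cite{CR80}. Since $T_{w,p}f=\omega^{-1}T_{w\omega^p,p}(\omega f)$, \eqref{base} gives
\begin{equation}\label{om}
\Big|\int g\,T_{w,p}f\Big|\lesssim K\|\omega f\|_{L^p}\|g/\omega\|_{L^{p',y'}}.
\end{equation}
The same holds for $\omega=1$.

Let $f$ and $g$ be bounded with compact support, and let $m:=\lceil N\rceil$. Write $f=\sum_{\nu\in\Z}f_\nu$, where the $f_\nu$ have disjoint supports and $|f_\nu|$ is equimeasurable with $f^*\chi_{[2^{\nu m},2^{(\nu+1)m})}$. Decompose $g$ in the same way. With sums over $\nu m\le j<(\nu+1)m$, define
$$A_\nu:=\Big(\sum_j\big(2^{j/p}f^*(2^j)\big)^p\Big)^{1/p},\qquad B_\nu:=\Big(\sum_j\big(2^{j/p'}g^*(2^j)\big)^{y'}\Big)^{1/y'}.$$
Then
$$\|f_\nu\|_{L^p}+2^{\nu m/p}\|f_\nu\|_{L^\infty}\lesssim A_\nu,\qquad\|g_\nu\|_{L^{p',y'}}+2^{\nu m/p'}\|g_\nu\|_{L^\infty}\lesssim B_\nu.$$
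By H\"older's inequality on each block,
\begin{equation}\label{AB}
\|A\|_{\ell^r}\lesssim N^{(\frac1p-\frac1r)_+}\|f\|_{L^{p,r}},\qquad\|B\|_{\ell^{q'}}\lesssim N^{(\frac1q-\frac1p)_+}\|g\|_{L^{p',q'}}.
\end{equation}

We claim that, for some $c_1=c_1(d,p)>0$,
\begin{equation}\label{off}
\Big|\int g_{\nu'}T_{w,p}f_\nu\Big|\lesssim K2^{-c_1|\nu-\nu'|}A_\nu B_{\nu'}.
\end{equation}
For $|\nu-\nu'|\le1$ this is \eqref{om} with $\omega=1$. Otherwise put $\theta:=2^{-(|\nu-\nu'|-1)m/2}$.

If $\nu>\nu'$, take $E:=\{g_{\nu'}\ne0\}$ and $\omega:=(M\ch_E)^\varepsilon\le1$. Then $g_{\nu'}/\omega=g_{\nu'}$ a.e., and
$$|\{M\chi_E>\theta\}|\lesssim2^{(\nu'+1)m}/\theta=\theta2^{\nu m}.$$
Therefore $\|\omega f_\nu\|_{L^p}\lesssim(\theta^\varepsilon+\theta^{1/p})A_\nu$.

If $\nu<\nu'$, take $E:=\{f_\nu\ne0\}$ and $\omega:=(M\chi_E)^{-\varepsilon}$. In the same way, $\omega f_\nu=f_\nu$ a.e. and $\|g_{\nu'}/\omega\|_{L^{p',y'}}\lesssim(\theta^\varepsilon+\theta^{1/p'})B_{\nu'}$.

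Since $\varepsilon m\ge c$, \eqref{om} gives \eqref{off} in both cases.

Finally, sum \eqref{off} over $\nu$ and $\nu'$. This is legitimate because $T_{w,p}$ is bounded on $L^p$. As $r\le q$,
$$\Big|\int g\,T_{w,p}f\Big|\lesssim K\|A\|_{\ell^q}\|B\|_{\ell^{q'}}\le K\|A\|_{\ell^r}\|B\|_{\ell^{q'}}.$$
The theorem now follows from \eqref{AB}, \eqref{goal} and duality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BYY26a}
F. Bu, D. Yang and W. Yuan, {\it Sharp matrix-weighted lower bounds for non-degenerate convolution Calder\'on--Zygmund operators}, arXiv:2609.33560.

\bibitem{BYY26b}
F. Bu, D. Yang and W. Yuan, {\it Sharp weak-type inequalities for scalar and matrix weights}, arXiv:2611.22671.

\bibitem{B93}
S.M. Buckley, {\it Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. {\bf 340} (1993), 253--272.

\bibitem{CL26}
X. Cen and P. Lu, {\it Sharp matrix-weighted estimates for the Christ--Goldberg maximal operator}, arXiv:2611.39524.

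\bibitem{CG01}
M. Christ and M. Goldberg, {\it Vector $A_2$ weights and a Hardy--Littlewood maximal function}, Trans. Amer. Math. Soc. {\bf 353} (2001), 1995--2002.

\bibitem{CHK82}
H.M. Chung, R.A. Hunt and D.S. Kurtz, {\it The Hardy--Littlewood maximal function on $L(p,q)$ spaces with weights}, Indiana Univ. Math. J. {\bf 31} (1982), 109--120.

\bibitem{CR80}
R.R. Coifman and R. Rochberg, {\it Another characterization of BMO}, Proc. Amer. Math. Soc. {\bf 79} (1980), 249--254.

\bibitem{CIM18}
D. Cruz-Uribe, J. Isralowitz and K. Moen, {\it Two weight bump conditions for matrix weights}, Integr. Equ. Oper. Theory {\bf 90} (2018), Paper No. 36.

\bibitem{CUS23}
D. Cruz-Uribe and B. Sweeting, {\it Weighted weak-type inequalities for maximal operators and singular integrals}, arXiv:2311.00828.

\bibitem{DPTV24}
K. Domelevo, S. Petermichl, S. Treil and A. Volberg, {\it The matrix $A_2$ conjecture is false, i.e. $3/2>1$}, arXiv:2402.06961.

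\bibitem{G03}
M. Goldberg, {\it Matrix $A_p$ weights via maximal functions}, Pacific J. Math. {\bf 211} (2003), 201--220.

\bibitem{H12}
T.P. Hyt\"onen, {\it The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. (2) {\bf 175} (2012), 1473--1506.

\bibitem{HP13}
T.P. Hyt\"onen and C. P\'erez, {\it Sharp weighted bounds involving $A_\infty$}, Anal. PDE {\bf 6} (2013), 777--818.

\bibitem{IM19}
J. Isralowitz and K. Moen, {\it Matrix weighted Poincar\'e inequalities and applications to degenerate elliptic systems}, Indiana Univ. Math. J. {\bf 68} (2019), 1327--1377.

\bibitem{IPT20}
J. Isralowitz, S. Pott and S. Treil, {\it Commutators in the two scalar and matrix weighted setting}, arXiv:2001.11182.

\bibitem{JQWX26}
Y. Jiao, X. Quan, L. Wu and G. Xie, {\it On the matrix $A_p$ conjecture}, arXiv:2609.14584.

\bibitem{L17}
M.T. Lacey, {\it An elementary proof of the $A_2$ bound}, Israel J. Math. {\bf 217} (2017), 181--195.

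\bibitem{LLOR24}
A.K. Lerner, K. Li, S. Ombrosi and I.P. Rivera-R\'ios, {\it On some improved weighted weak type inequalities}, arXiv:2402.00506.

\bibitem{LN19}
A.K. Lerner and F. Nazarov, {\it Intuitive dyadic calculus: the basics}, Expo. Math. {\bf 37} (2019), 225--265.

\bibitem{MW77}
B. Muckenhoupt and R.L. Wheeden, {\it Some weighted weak-type inequalities for the Hardy--Littlewood maximal function and the Hilbert transform}, Indiana Univ. Math. J. {\bf 26} (1977), 801--816.

\bibitem{NPTV17}
F. Nazarov, S. Petermichl, S. Treil and A. Volberg, {\it Convex body domination and weighted estimates with matrix weights}, Adv. Math. {\bf 318} (2017), 279--306.

\bibitem{R03}
S. Roudenko, {\it Matrix-weighted Besov spaces}, Trans. Amer. Math. Soc. {\bf 355} (2003), 273--314.

\bibitem{S24}
B. Sweeting, {\it On those weights satisfying a weak-type inequality for the maximal operator and fractional maximal operator}, arXiv:2410.04031.

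\bibitem{WZ26}
D. Wang and Q. Zhang, {\it Properties and applications of Lorentz--Muckenhoupt classes}, arXiv:2608.17918.
\end{thebibliography}
\end{document}
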